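\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\IM}{Im}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\MM{\mathfrak M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title[Theta divisors and general tensor products]{Theta divisors and general tensor products on $K3$ and abelian surfaces}
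\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two orthogonal Mukai vectors of positive rank and positive square on any $K3$ or abelian surface, we give a necessary and sufficient numerical condition for the existence of stable sheaves $E$, $F$ of these classes with $\Ext^*(E,F)=0$. This determines when the theta locus of strange duality is a divisor. On abelian surfaces we also prove the analogue of Hirschowitz's theorem, for every value of the Euler characteristic: there is at most one non--zero Ext group between two general stable sheaves, unless one of the two Mukai vectors has product $1$ with an isotropic class.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Hirschowitz says that the tensor product of two general vector bundles on a curve has at most one non--zero cohomology group (see \cite{RT}). In particular it has no cohomology when its Euler characteristic is zero. This is the reason why there are theta divisors on products of moduli spaces of bundles on curves.

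On surfaces the corresponding statement may fail, and the problem is to decide when it holds. For $\mathbb P^2$ it was solved by Coskun, Huizenga and Kopper \cite{CHK}, after G\"ottsche and Hirschowitz \cite{GH} had treated the case in which one factor is trivial. For $K3$ and abelian surfaces, the case of a trivial factor is the subject of the papers \cite{CNY1,CNY2} by Coskun, Nuer and Yoshioka. When both factors move, the problem arises in the theory of strange duality, since the duality map is non--zero only if some pair of sheaves has no cohomology. Such pairs were found, under restrictions on the Mukai vectors, on elliptic surfaces and then by deformation on general ones (see \cite{MO,BMOY}). We are not aware of a result covering all surfaces and all classes.

In this paper $X$ is a projective $K3$ or abelian surface, of any Picard number, and $H$ is an ample divisor on it. Let $\Lambda=\ZZ\oplus\NS(X)\oplus\ZZ$ be the Mukai lattice, with product
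\[
\la (r,c,s),(r',c',s')\ra=c\cdot c'-rs'-r's .
\]
It is even, of signature $(2,\rho(X))$, and the Euler form is $\chi(u,u')=-\la u,u'\ra$. We denote by $P_u$ the Hilbert polynomial of $u\in\Lambda$. For $v$ of positive rank we set
\[
\sg_v(u):=\text{sign of }\ \rk(v)P_u(m)-\rk(u)P_v(m)\ \text{ for } m\gg0 .
\]
Stability of sheaves is meant in the sense of Gieseker with respect to $H$. A \emph{general} stable sheaf is a general member of any irreducible component of the moduli space of stable sheaves.

For orthogonal classes our answer is complete. By Serre duality there is no loss in ordering the slopes.

\begin{thm}\label{thm:theta}
Let $v$ and $w$ be Mukai vectors of stable torsion--free sheaves on $X$, with $v^2>0$, $w^2>0$, $\chi(v,w)=0$ and $\mu_H(v)\leq\mu_H(w)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Ext^*(E,F)=0$ for some stable sheaves $E$, $F$ of classes $v$, $w$;
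\item[(b)] $\Ext^*(E,F)=0$ for general stable sheaves $E$, $F$ of classes $v$, $w$;
\item[(c)] no class $u\in\Lambda$ satisfies one of the conditions
\begin{itemize}
\item[(i)] $X$ is a $K3$ surface, $u^2=-2$ and $\sg_v(u)\chi(w,u)>0>\sg_w(u)\chi(v,u)$;
\item[(ii)] $u^2=0$, $\chi(v,u)=\pm1$ and $\sg_v(u)\chi(w,u)>0$;
\item[(iii)] $u^2=0$, $\chi(w,u)=\pm1$ and $\sg_w(u)\chi(v,u)<0$.
\end{itemize}
\end{itemize}
\end{thm}

If $E$ is locally free, these Ext groups are the cohomology groups of $E^*\otimes F$. The criterion gives, for instance, the following bound, in which the constant $4$ cannot be lowered (cf.\ Example \ref{ex:sharp}).

\begin{corollary}\label{cor:rho1}
In the setting of Theorem \ref{thm:theta}, assume that $\rho(X)=1$, $\rk(v)\geq2$, $v^2\geq4\rk(v)^2$ and $w^2\geq 4\rk(w)^2$. Then $\Ext^*(E,F)=0$ for general stable sheaves $E$, $F$ of classes $v$, $w$.
\end{corollary}

We say that $v$ is of \emph{Hilbert type} if $\la v,u\ra=1$ for some $u\in\Lambda$ with $u^2=0$, as happens for ideal sheaves of points. A non--primitive class is never of Hilbert type. For arbitrary Euler characteristic we prove:

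\begin{thm}\label{thm:abelian}
Let $X$ be an abelian surface and let $v$, $w$ be Mukai vectors of stable torsion--free sheaves, with $v^2>0$ and $w^2>0$, neither of which is of Hilbert type. Then, for general stable sheaves $E$, $F$ of classes $v$, $w$, at most one of the groups $\Ext^i(E,F)$ is non--zero.
\end{thm}

Classes of Hilbert type do give exceptions (cf.\ Example \ref{ex:hilb}). Both theorems rest on Theorem \ref{thm:main}, a vanishing criterion for Bridgeland stable objects which holds on both kinds of surfaces and does not require $\chi(v,w)=0$.

The idea is the following. Suppose that $\chi(v,w)\geq0$ and that $\Ext^1(F,E)$ is non--zero for general $E$ and $F$. Then the non--split extensions of $F$ by $E$ fill a large family, whose dimension we bound from above in terms of their stable factors. The bound gives a contradiction if one uses a stability condition whose central charge is close to the orthogonal projection onto the plane spanned by $v$ and $w$. The conditions (i)--(iii) describe the walls that may prevent us from reaching such a stability condition while keeping $E$ and $F$ stable. The relation between generic vanishing of $\Ext^1$ and families of extensions is familiar in representation theory (see \cite{CBS}). Our upper bound is adapted from Crawley-Boevey's work on preprojective algebras \cite{CB}, and we use the wall--crossing results of \cite{BM,MYY2,Yo}.

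The numerical inequality behind the argument is proved in \S\,\ref{S:prel}, and the dimension counts are in \S\,\ref{S:families}. The theorems are proved in \S\,\ref{S:proofs}. Examples and the remaining cases are discussed in \S\,\ref{S:final}. All varieties are defined over $\CC$.

\section{A preliminary lemma}\label{S:prel}

For $u\in\Lambda$ we set $p(u):=\frac12u^2+1$.

\begin{lemma}\label{lemma:lattice}
Let $v,w\in\Lambda$ span a positive definite plane $P\subset\Lambda_\RR$, and assume $\chi:=-\la v,w\ra\geq0$. Let $v+w=u_1+\cdots+u_k$, where the $u_i\in\Lambda$ are non--zero and their orthogonal projections to $P$ have the form $z_i=a_iv+b_iw$ with $a_i,b_i\geq0$. Then
\[
\textstyle\sum_i p(u_i)\leq p(v)+p(w),
\]
and equality can hold only if some of the $u_i$ add up to $v$.
\end{lemma}

\begin{proof}
Set $\gamma:=v+w$ and $f:=\sum_i(u_i^2+2)$. Note that $P^\perp$ is negative definite and that $\sum a_i=\sum b_i=1$. The $a_i$ and $b_i$ have bounded denominators, and a term with $z_i=0$ contributes at most $0$ to $f$. Hence $f$ attains a maximum on the set of decompositions as in the statement, and this maximum is at least $v^2+w^2+4$.

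Take a decomposition attaining the maximum. If $\la u_i,u_j\ra>0$ for some $i\neq j$, replace these two terms by their sum, or delete them if the sum is zero. This does not decrease $f$. We arrive at a maximal decomposition with
\begin{equation}\label{eq:neg}
\la u_i,u_j\ra\leq0\quad\text{for all } i\neq j,
\end{equation}
and it suffices to prove that it consists of $v$ and $w$.

Since $\gamma^2\leq v^2+w^2$, we have $k\geq2$. By \eqref{eq:neg},
\begin{equation}\label{eq:chain}
\la v,u_i\ra+\la w,u_i\ra=\la\gamma,u_i\ra\leq u_i^2\leq z_i^2=a_i\la v,u_i\ra+b_i\la w,u_i\ra .
\end{equation}
If $z_i=0$, this gives $u_i^2=0$, whence $u_i=0$. So all $z_i$ are non--zero, and one of $\la v,u_i\ra$, $\la w,u_i\ra$ is positive. They are not both positive, as otherwise $a_i=b_i=1$ and the other $z_j$ would vanish. The indices therefore split into
\[
I:=\{i:\la w,u_i\ra>0\geq\la v,u_i\ra\},\qquad J:=\{j:\la v,u_j\ra>0\geq\la w,u_j\ra\}.
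\]

If one term equals $w$, the others add up to $v$ and have $b_j=0$. By \eqref{eq:neg} they satisfy $a_jv^2=\la v,u_j\ra\leq u_j^2\leq a_j^2v^2$. Thus $a_j=1$, there is only one of them, and we are done. The same applies if one term equals $v$. From now on we assume that no term equals $v$ or $w$, and we derive a contradiction.

\smallskip
\emph{Step 1: there is an isotropic term.} Set $\epsilon_i:=a_iv^2+b_iw^2-u_i^2$. Then
\begin{equation}\label{eq:eps}
\textstyle\sum_i(2-\epsilon_i)=f-v^2-w^2\geq4 .
\end{equation}
Let $i\in I$. By \eqref{eq:chain} we have $u_i^2\leq b_i\la w,u_i\ra$, so that $g_i:=\la w,u_i\ra-u_i^2$ is a non--negative integer, and
\[
\epsilon_i=g_i+a_i(v^2+\chi).
\]
If $g_i=0$, then $b_i=1$, $u_i=z_i$ and $a_i\la v,u_i\ra=0$. As $u_i\neq w$, we get $a_i>0$ and $a_iv^2=\chi\geq1$. Hence $\epsilon_i\geq1$ in every case. Moreover, if $\epsilon_i<2$ and $u_i^2>0$, then $g_i\leq 1$ and $b_i\geq u_i^2/(u_i^2+1)\geq\frac23$, which can happen for at most one $i\in I$. The same holds for $J$.

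By \eqref{eq:eps} at least four indices have $\epsilon_i<2$, so one of them has $u_i^2\leq0$. After renumbering, and exchanging $v$ and $w$ if necessary, we may assume that it is $1\in I$. Then $g_1=1$, that is,
\begin{equation}\label{eq:u1}
u_1^2=0,\qquad \la w,u_1\ra=1,\qquad\text{and moreover}\qquad a_1v^2<1,\qquad z_1^2\leq1 .
\end{equation}

\smallskip
\emph{Step 2: $J$ is non--empty, and $u_j^2\geq2$ for $j\in J$.} By \eqref{eq:chain} we have $\la\gamma,z_1\ra\leq0$. If $a_1\geq b_1$, then $z_1=b_1\gamma+(a_1-b_1)v$ would give $z_1^2\leq0$. Hence $a_1<b_1$, and $z_1=a_1\gamma+(b_1-a_1)w$ gives $\la\gamma,w\ra\leq0$. It follows that $\la\gamma,v\ra>0$, so $J\neq\emptyset$. If $u_j^2\leq0$ for some $j\in J$, the same argument gives $\la\gamma,z_j\ra\leq0$ and $a_j>b_j$. Then $\gamma$ is a positive combination of $z_1$ and $z_j$, which contradicts $\gamma^2>0$.

\smallskip
\emph{Step 3: $J$ has only one element.} For $j\in J$ we have $a_jv^2\geq\la v,u_j\ra\geq1$, so $a_j>a_1$ by \eqref{eq:u1}. If $b_j\geq b_1$, we could replace $u_j$ by the two terms $u_j-u_1$ and $u_1$, increasing $f$ by $2-2\la u_1,u_j\ra>0$. Hence $b_j<b_1$.

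Choose orthonormal coordinates $(x,y)$ on $P$ with $v$ on the positive $x$--axis and $y(w)>0$, and write $z_i=(x_i,y_i)$. For $j\in J$ we have $x_j>0$ and $0\leq y_j<y_1\leq1$. Thus $n_j:=u_j-z_j\in P^\perp$ satisfies $-n_j^2=x_j^2+y_j^2-u_j^2<x_j^2$. For distinct $j,l\in J$, the Cauchy--Schwarz inequality in $P^\perp$ would give
\[
\la u_j,u_l\ra\geq x_jx_l+\la n_j,n_l\ra>0,
\]
contradicting \eqref{eq:neg}.

\smallskip
\emph{Step 4: conclusion.} Set $\alpha:=\sum_{i\in I}u_i$ and $\delta:=w-\alpha$, so that the term indexed by $J$ is $v+\delta$. We have $g_i\geq1$ for all $i\in I$, because $g_1=1$ and $b_i\leq1-b_1<1$ for $i\neq1$. Using \eqref{eq:neg} we obtain
\[
\sum_{i\in I}(u_i^2+2)\leq\sum_{i\in I}\big(2\la w,u_i\ra-u_i^2\big)\leq2\la w,\alpha\ra-\alpha^2=w^2-\delta^2 .
\]
Therefore $f\leq v^2+w^2+2+2\la v,\delta\ra$. But
\[
\la v,\delta\ra=-\Big(\sum_{i\in I}a_i\Big)v^2-\Big(1-\sum_{i\in I}b_i\Big)\chi\leq0,
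\]
and this contradicts \eqref{eq:eps}.
\end{proof}

\section{Families of extensions of stable objects}\label{S:families}

We first recall the facts we need. Let $\Stab(X)$ be Bridgeland's connected component of the space of stability conditions on $D^b(X)$. We write $Z\colon\Lambda_\RR\to\CC$ for the central charge of $\sigma\in\Stab(X)$ and $\phi$ for the phase. The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors.

\begin{itemize}
\item[(F1)] The map $\sigma\mapsto Z$ is a covering onto one of the two, complex conjugate, components of the set of those $Z$ whose kernel is negative definite and, if $X$ is a $K3$ surface, contains no class in $\Lambda$ of square $-2$. For a fixed object, stability is open and semistability is closed in $\Stab(X)$. See \cite{Br}.
\item[(F2)] The objects with no negative self--extensions form an algebraic stack $\MM$, locally of finite type \cite{Li}. The $\sigma$--stable objects of given class $u$ and given phase form an open substack of finite type \cite{To,MYY2}. If it is non--empty, then $u^2\geq-2$, and $u^2\geq0$ if $X$ is abelian. The open substack of simple objects of class $u$ is smooth of dimension $u^2+1$ \cite{Mu2,In}.
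\item[(F3)] Let $\sigma_{\beta,\tau}$ be the stability condition with central charge $\la e^{(\beta+i\tau)H},\cdot\,\ra$ constructed in \cite{Br}. A stable torsion--free sheaf $E$ with $\mu_H(E)>\beta H^2$ is $\sigma_{\beta,\tau}$--stable for all $\tau\gg0$. See \cite[\S14]{Br} and \cite{To,MYY2}.
\end{itemize}

By a \emph{component} of class $v$ we mean an irreducible component of the stack of simple objects of class $v$. If $v^2>0$, we say that $u\in\Lambda$ is \emph{$v$--critical} if either $u^2=0$ and $\la v,u\ra=1$, or $X$ is a $K3$ surface, $u^2=-2$ and $\la v,u\ra<0$. These classes define the totally semistable walls:

\begin{itemize}
\item[(F4)] If a $v$--critical class $u$ satisfies $Z(u)\in\RR_{>0}Z(v)$, there is no $\sigma$--stable object of class $v$.
\end{itemize}

For $u^2=0$ the class $v$ is primitive, and this is \cite[Thm.~5.7]{BM} on $K3$ surfaces and the description of the walls of codimension zero in \cite{MYY2,Yo} on abelian surfaces. By openness of stability it holds at all points of the wall. For $u^2=-2$ there is a semistable object of class $u$ by \cite[Thm.~2.15]{BM}, and one of its stable factors $S$ has $\chi(v(S),v)>0$. A stable object of class $v$ and of the same phase would then admit a non--zero map from or to $S$, so it would be isomorphic to $S$. This contradicts $v^2>0$.

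We will also use the following form of the Hodge index theorem. Assume that $\ker Z$ is negative definite, $v^2>0$, $u\neq0$, $u^2\geq0$ and $Z(u)=\lambda Z(v)$ with $\lambda\in\RR$. Then $\lambda\neq0$ and $(u-\lambda v)^2\leq0$, whence
\begin{equation}\label{eq:hodge}
\lambda\la v,u\ra>0\qquad\text{and}\qquad\la v,u\ra^2\geq v^2u^2 .
\end{equation}

The proof of the next lemma follows the count by top--types in \cite[\S4]{CB}. Dimensions are those of stacks.

\begin{lemma}\label{lemma:dim}
Let $\sigma\in\Stab(X)$ and let $\cG\subset\MM$ be an irreducible constructible set of objects of class $\gamma$. Assume that the phases of the stable factors of a very general $G\in\cG$ lie in an interval of length less than $1$. Then the classes $u_1,\dots,u_k$ of these factors satisfy
\[
\dim\cG\leq\tfrac12\gamma^2+\textstyle\sum_ip(u_i).
\]
\end{lemma}

\begin{proof}
We work in a heart containing all stable factors of $G$, and define a filtration $G=G_0\supset G_1\supset\cdots\supset G_n=0$ as follows. Let $S_j$ be a stable quotient of the Harder--Narasimhan factor of $G_{j-1}$ of smallest phase, let $m_j:=\hom(G_{j-1},S_j)$, and let $G_j$ be the kernel of the natural surjection $G_{j-1}\to S_j^{\oplus m_j}$.

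Set $m_j':=\hom(G_j,S_j)$. If $p(v(S_j))=0$, then $\Ext^1(S_j,S_j)=0$, so $m_j'=0$. In general, $\Hom(S_l,S_j)=0$ when $l>j$ and $S_l\not\simeq S_j$. Hence $m_j'\leq m_l$, where $l$ is the first index after $j$ with $S_l\simeq S_j$, and $m_j'=0$ if there is no such index.

Fix the classes $s_j=v(S_j)$, the phases, the integers $m_j$, $m_j'$, and the partition of the indices according to the isomorphism class of $S_j$. There are countably many choices, so it suffices to bound the dimension of the stack of filtered objects with these data. Each isomorphism class $S$ among the $S_j$ depends on $2p(v(S))$ parameters. Once these are chosen, passing from $G_j$ to $G_{j-1}$ contributes
\[
-m_j^2+m_j\big(\ext^1(S_j,G_j)-\hom(S_j,G_j)\big)=-m_j^2+m_j\la s_j,v(G_j)\ra+m_jm_j',
\]
by Serre duality. Since $\sum_jm_j\la s_j,v(G_j)\ra=\frac12\gamma^2-\frac12\sum_jm_j^2s_j^2$, the total is
\[
\tfrac12\gamma^2+\sum_S\Big[2p(v(S))+\sum_{S_j\simeq S}\big(m_jm_j'-p(v(S))\,m_j^2\big)\Big].
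\]
Fix $S$, and set $q:=p(v(S))$ and $M:=\sum_{S_j\simeq S}m_j^2$. If $q=0$, the bracket is zero. If $q\geq1$, the bound on $m_j'$ and the inequality $2m_jm_l\leq m_j^2+m_l^2$ give $\sum_{S_j\simeq S}m_jm_j'\leq M-1$. The bracket is then at most $q-(q-1)(M-1)\leq q$. As all $p(u_i)$ are non--negative, the lemma follows.
\end{proof}

For primitive classes the following converse to (F4) is contained in \cite{BM,MYY2}. We include a proof which covers all classes.

\begin{lemma}\label{lemma:persist}
Let $\cA$ be a component of class $v$, with $v^2>0$, and let $\sigma_t$ be a path in $\Stab(X)$ along which no $v$--critical class $u$ has $Z_t(u)\in\RR_{>0}Z_t(v)$. If the general member of $\cA$ is $\sigma_t$--stable for one value of $t$, the same is true for each value of $t$.
\end{lemma}

\begin{proof}
The set of $t$ for which the general member is stable is open. Suppose it is not closed. At a limit point outside it, the very general member of $\cA$ is strictly semistable. Let $u_1,\dots,u_k$, with $k\geq2$, be the classes of its stable factors. Since $\dim\cA=v^2+1$, Lemma \ref{lemma:dim} gives $\sum(u_i^2+2)\geq v^2+2$. As $\sum\la v,u_i\ra=v^2$, some $u=u_i$ has
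\begin{equation}\label{eq:small}
\la v,u\ra\leq u^2+1 .
\end{equation}
By the hypothesis and \eqref{eq:hodge}, we have $\la v,u_j\ra\geq0$ for all $j$, and $\la v,u_j\ra\geq2$ if $u_j^2=0$. Hence $u^2>0$ and $\la v,u\ra\leq v^2$, and \eqref{eq:hodge} yields $\la v,u\ra\geq u^2$.

Set $u':=v-u$, so that $Z_t(u')\in\RR_{>0}Z_t(v)$. If $\la v,u\ra=u^2$, then \eqref{eq:hodge} forces $v^2=u^2$. Thus $u'^2=\la v,u'\ra=0$, contradicting \eqref{eq:hodge} for $u'$. Otherwise equality holds in \eqref{eq:small}, and \eqref{eq:hodge} forces $v^2=u^2+2$. Then $u'^2=0$ and $\la v,u'\ra=1$, contradicting the hypothesis.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $\cA$ and $\cB$ be components of classes $v$ and $w$, whose general members $E$ and $F$ are $\sigma$--stable with $\phi(E)<\phi(F)<\phi(E)+1$. Assume that $\Ext^1(F,E)\neq0$ for general $E$ and $F$. Then there are $\sigma$--stable objects with phases in $[\phi(E),\phi(F)]$, whose classes $u_1,\dots,u_k$ satisfy
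\[
\textstyle\sum_iu_i=v+w,\qquad\sum_ip(u_i)\geq p(v)+p(w),
\]
and such that no subfamily of the $u_i$ adds up to $v$.
\end{proposition}

\begin{proof}
Consider the dense open substack of $\cA\times\cB$ where $E$ and $F$ are stable and where $h:=\hom(E,F)$ and $e:=\ext^1(E,F)=\ext^1(F,E)$ are minimal. By the assumption on the phases, $\Ext^i(E,F)=0$ for $i\neq0,1$, so $h-e=\chi(v,w)$ and $\Hom(F,E)=0$. Over this substack the non--split extensions
\begin{equation}\label{eq:ext}
0\longrightarrow E\longrightarrow G\longrightarrow F\longrightarrow0
\end{equation}
form the complement $\cT$ of the zero section in a vector bundle of rank $e>0$. Thus $\cT$ is irreducible of dimension $v^2+w^2+2+e$.

The fibre over $G$ of the morphism $\cT\to\MM$ parametrizes subobjects of $G$. As for Quot schemes, its tangent space at \eqref{eq:ext} is contained in $\Hom(E,F)$. Indeed, a first order deformation $\widetilde E\to G\otimes\CC[\varepsilon]$ is determined by the composite map to $F\otimes\CC[\varepsilon]$. This map vanishes modulo $\varepsilon$, so it corresponds to an element of $\Hom(E,F)$, because $\Ext^{-1}(E,F)=0$. The image $\cG$ of $\cT$ therefore satisfies
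\[
\dim\cG\geq v^2+w^2+2-\chi(v,w)=\tfrac12(v+w)^2+p(v)+p(w).
\]
The stable factors of a very general $G\in\cG$ have phases in $[\phi(E),\phi(F)]$, and by Lemma \ref{lemma:dim} their classes satisfy the required inequality.

Suppose that some of these classes add up to $v$, so that the others add up to $w$. The former factors then have phase $\phi(E)$ and the latter have phase $\phi(F)$. Hence the first Harder--Narasimhan subobject $G'\subset G$ has class $w$ and phase $\phi(F)$. As $\Hom(G',E)=0$, the map $G'\to F$ is non--zero. It is an isomorphism, since $F$ is stable of the same class and phase. This splits \eqref{eq:ext}, a contradiction.
\end{proof}

\section{Ext groups between general stable objects}\label{S:proofs}

\subsection{The positive definite case}

Let $v,w\in\Lambda$ span a positive definite plane $P$, and let $\pr\colon\Lambda_\RR\to P$ be the orthogonal projection. Given $\sigma\in\Stab(X)$, the restriction $Z|_P\colon P\to\CC$ is an isomorphism, because $\ker Z$ is negative definite. We set
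\[
Z_t:=(1-t)Z+t\,Z\circ\pr,\qquad 0\leq t\leq1 .
\]
Then $Z_t=Z$ on $P$. Write $|u|:=\sqrt{|u^2|}$ for $u$ in $P$ or in $P^\perp$. The kernel of $Z$ is the graph of a linear map $T\colon P^\perp\to P$ of norm $\|T\|<1$, and
\begin{equation}\label{eq:Zt}
Z_t(z+n)=Z\big(z-(1-t)Tn\big)\qquad\text{for } z\in P,\ n\in P^\perp .
\end{equation}
In particular the kernel of every $Z_t$ is negative definite. We consider the condition
\begin{equation}\label{eq:star}
\begin{gathered}
\text{for $0\leq t<1$, no $v$--critical class $u$ has $Z_t(u)\in\RR_{\geq0}Z(v)$,}\\
\text{and no $w$--critical class $u$ has $Z_t(u)\in\RR_{\geq0}Z(w)$.}
\end{gathered}
\end{equation}

\begin{thm}\label{thm:main}
Let $\cA$ and $\cB$ be components whose classes $v$ and $w$ span a positive definite plane and whose general members are $\sigma$--stable. If \eqref{eq:star} holds, then at most one of the groups $\Ext^i(E,F)$ is non--zero for general $E\in\cA$ and $F\in\cB$.
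\end{thm}

\begin{proof}
Condition \eqref{eq:star} is not affected by exchanging $v$ and $w$ or by changing their signs. After shifting $F$ we may assume $\phi(E)<\phi(F)<\phi(E)+1$, so that $\Ext^i(E,F)=0$ for $i\neq0,1$. By Serre duality we may also replace $(E,F)$ by $(F,E[1])$. This changes the sign of the Euler characteristic, so we may assume $\chi(v,w)\geq0$. We will prove that $\Ext^1(F,E)=0$.

Suppose that $X$ is a $K3$ surface and that $Z_t(s)=0$, with $s^2=-2$ and $t<1$. Then $\pr(s)\neq0$, as $Z(s)\neq0$. Hence one of $\pm s$ is critical for $v$ or for $w$, contrary to \eqref{eq:star}. By (F1) the path $Z_t$ therefore lifts to a path $\sigma_t$, for $0\leq t<1$, with $\sigma_0=\sigma$. By Lemma \ref{lemma:persist}, for each $t<1$ the general members of $\cA$ and $\cB$ are $\sigma_t$--stable. Their phases do not depend on $t$.

Let $\Pi:=\{av+bw:0\leq a,b\leq1\}\subset P$. We claim that only finitely many $u\in\Lambda$ satisfy $u^2\geq-2$ and $Z_t(u)\in Z(\Pi)$ for some $t\in[0,1]$. Indeed, for such a class $u=z+n$, formula \eqref{eq:Zt} gives $|z|\leq C+\|T\|\,|n|$, with $C$ depending only on $\Pi$, while $|n|^2\leq|z|^2+2$. Since $\|T\|<1$, both $z$ and $n$ are bounded. As $\Pi$ is closed, we can thus fix $t<1$ so close to $1$ that
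\begin{equation}\label{eq:close}
u^2\geq-2\ \text{ and }\ Z_t(u)\in Z(\Pi)\quad\Longrightarrow\quad\pr(u)\in\Pi .
\end{equation}

If $\Ext^1(F,E)\neq0$ for general $E$ and $F$, Proposition \ref{prop:ext}, applied to $\sigma_t$, provides classes $u_1,\dots,u_k$. The numbers $Z_t(u_i)$ lie in the cone spanned by $Z(v)$ and $Z(w)$ and add up to $Z(v+w)$, so they lie in $Z(\Pi)$. By \eqref{eq:close} the $u_i$ satisfy the hypotheses of Lemma \ref{lemma:lattice}, whereas they violate its conclusion.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:theta} and Corollary \ref{cor:rho1}}

Assume now that $v^2>0$, $w^2>0$ and $\la v,w\ra=0$. Define real linear forms $a_t$, $b_t$ on $\Lambda$ by $Z_t(u)=a_t(u)Z(v)+b_t(u)Z(w)$, and set $a:=a_0$, $b:=b_0$. They are affine functions of $t$, with
\[
a_1(u)=\la v,u\ra/v^2,\qquad b_1(u)=\la w,u\ra/w^2 .
\]
We call $u\in\Lambda$ a \emph{$\sigma$--obstruction} if one of the following holds:
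\begin{itemize}
\item[(i$'$)] $X$ is a $K3$ surface, $u^2=-2$, $a(u)\la v,u\ra<0$ and $b(u)\la w,u\ra<0$;
\item[(ii$'$)] $u^2=0$, $\la v,u\ra=\pm1$ and $b(u)\la w,u\ra<0$;
\item[(iii$'$)] $u^2=0$, $\la w,u\ra=\pm1$ and $a(u)\la v,u\ra<0$.
\end{itemize}
These conditions are invariant under $u\mapsto-u$. Let $U\subset\Stab(X)$ be the open set where there exist stable objects of both classes $v$ and $w$.

\begin{lemma}\label{lemma:obstr}
For $\sigma\in U$, condition \eqref{eq:star} holds if and only if there is no $\sigma$--obstruction. Moreover, the set of $\sigma$--obstructions is constant on each connected component of $U$.
\end{lemma}

\begin{proof}
We first note that, for $\sigma\in U$ and $u$ a $v$--critical class,
\begin{equation}\label{eq:bnonzero}
b(u)\neq0\qquad\text{if $u^2=0$, or if $u^2=-2$ and $a(u)\geq0$.}
\end{equation}
Otherwise $Z(u)\in\RR_{>0}Z(v)$, by \eqref{eq:hodge} in the first case and by (F1) in the second, contradicting (F4). The same holds with the roles of $v$ and $w$ exchanged. Hence none of the strict inequalities in (i$'$)--(iii$'$) can degenerate to an equality inside $U$. This proves the last assertion.

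Suppose that \eqref{eq:star} fails, say $b_t(u)=0\leq a_t(u)$ for a $v$--critical class $u$ and some $t<1$. If $u^2=-2$, then $a_1(u)<0$, so $a(u)\geq0$. In both cases \eqref{eq:bnonzero} gives $b(u)\neq0$, whence $t>0$ and $b(u)b_1(u)<0$. If $u^2=0$, this is (ii$'$). If $u^2=-2$, then $t>0$ implies $a(u)>0$, and (i$'$) holds.

Conversely, let $u$ satisfy (ii$'$), with $\la v,u\ra=1$. Then $b_t(u)=0$ for some $t\in(0,1)$, and $Z_t(u)\in\RR_{>0}Z(v)$ by \eqref{eq:hodge}. The case (iii$'$) is symmetric. If $u$ satisfies (i$'$), both $a_t(u)$ and $b_t(u)$ change sign in $(0,1)$. By symmetry we may assume that $b_t(u)$ vanishes no later than $a_t(u)$, and we choose the sign of $u$ so that $\la v,u\ra<0$. Then $u$ is $v$--critical, and $a_t(u)\geq0$ when $b_t(u)=0$. In all cases \eqref{eq:star} fails.
\end{proof}

The next lemma is a variant of the observation, used by Faltings \cite{Fa} for curves, that a bundle is semistable if its tensor product with some non--zero bundle has no cohomology.

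\begin{lemma}\label{lemma:necessary}
If there are $\sigma$--stable objects $E$, $F$ of classes $v$, $w$ with $\Ext^*(E,F)=0$, then there is no $\sigma$--obstruction.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:obstr} we may move $\sigma$ slightly. If $X$ is a $K3$ surface and $Z_t(s)=0$, with $s^2=-2$ and $t<1$, then $s$ and $\pr(s)$ are linearly independent, while their images under $Z$ are linearly dependent over $\RR$. A very general $\sigma$ avoids these countably many conditions. So we may assume that $Z_t$ lifts to a path $\sigma_t$ for $0\leq t<1$. By (F4) and Lemma \ref{lemma:obstr}, it is enough to prove that $E$ and $F$ are stable along this path.

We may assume $\phi(E)<\phi(F)<\phi(E)+1$. Let $t_0\in(0,1)$ be the first value at which one of the two objects is not stable. Both are then semistable. Replacing $(E,F)$ by $(F,E[1])$ if necessary, we have an exact sequence $0\to A\to E\to B\to0$ of non--zero $\sigma_{t_0}$--semistable objects of phase $\phi(E)$. The affine function $b_t(v(A))$ vanishes at $t_0$. It is negative just before $t_0$, since $E$ is stable there. Hence it is positive at $t=1$, that is, $\chi(A,F)<0$.

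On the other hand, comparing phases gives $\Ext^i(A,F)=\Ext^i(B,F)=0$ for $i\neq0,1$. As $\Ext^*(E,F)=0$, we get $\Ext^1(A,F)\simeq\Ext^2(B,F)=0$. Thus $\chi(A,F)\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
The class $\rk(v)w-\rk(w)v$ has rank zero and positive square, so $\mu_H(v)<\mu_H(w)$ by the Hodge index theorem. Fix a rational $\beta$ with $\beta H^2<\mu_H(v)$, and let $\sigma=\sigma_{\beta,\tau}$. By (F3) we have $\sigma\in U$ for all large $\tau$. By Lemma \ref{lemma:obstr}, the set of $\sigma$--obstructions is then independent of $\tau$. Let us determine it.

Given $u\in\Lambda$, the class $\rk(v)u-\rk(u)v$ has rank zero. If $dm+e$ is its Hilbert polynomial, its central charge is $d(\beta+i\tau)-e$. The real part of $Z(v)$ is $\frac12\rk(v)H^2\tau^2+O(1)$, and its imaginary part is a positive constant times $\tau$. Therefore, for $\tau\gg0$, the number $\IM\big(Z(u)\overline{Z(v)}\big)$ has the sign of $d$, or that of $e$ if $d=0$. In other words, its sign is $\sg_v(u)$. The same holds for $w$. Since $\sg_v(w)=1$ and $\sg_w(v)=-1$, we find that $b(u)$ has sign $\sg_v(u)$ and $a(u)$ has sign $-\sg_w(u)$ for $\tau\gg0$. Hence the $\sigma$--obstructions are exactly the classes satisfying (i), (ii) or (iii).

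Now (a) implies (c), by (F3) and Lemma \ref{lemma:necessary}. Each irreducible component of the stack of stable sheaves is open in a component in the sense of \S\,\ref{S:families}, whose general member is $\sigma$--stable for large $\tau$. So (c) implies (b), by Lemma \ref{lemma:obstr}, Theorem \ref{thm:main} and the equality $\chi(v,w)=0$. Clearly (b) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rho1}]
We check condition (c). A class of rank zero and non--positive square is a multiple of $(0,0,1)$. It does not satisfy (ii), since $\rk(v)\geq2$, nor (iii), since $\sg_w(u)\chi(v,u)\geq0$. So we may assume that $u=(r,c,s)$ has $r>0$. For such classes set $\nu_u:=c\cdot H/(r\sqrt{H^2})$ and $\Delta_u:=u^2/r^2$. Then
\[
\chi(u,u')=\tfrac12\rk(u)\rk(u')\big((\nu_u-\nu_{u'})^2-\Delta_u-\Delta_{u'}\big).
\]
In particular $d:=\nu_w-\nu_v$ satisfies $d^2=\Delta_v+\Delta_w$. From $\Delta_v,\Delta_w\geq4$ we get
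\begin{equation}\label{eq:d}
d\leq\sqrt{\Delta_v-2}+\sqrt{\Delta_w-2}.
\end{equation}

Let $u$ satisfy (i), so that $-2\leq\Delta_u<0$. If $\nu_u\geq\nu_w$, then $\chi(v,u)>0$. This forces $\sg_w(u)<0$, whence $\nu_u=\nu_w$. But then $\sg_v(u)>0>\chi(w,u)$, contrary to (i). The case $\nu_u\leq\nu_v$ is symmetric. If $\nu_v<\nu_u<\nu_w$, then (i) says that $\chi(v,u)$ and $\chi(w,u)$ are both positive, which contradicts \eqref{eq:d}.

Let $u$ satisfy (ii). Then $|(\nu_u-\nu_v)^2-\Delta_v|\leq2$, so $\sqrt{\Delta_v-2}\leq|\nu_u-\nu_v|<d$. If $\nu_u<\nu_v$, then $\sg_v(u)<0<\chi(w,u)$, contrary to (ii). If $\nu_u>\nu_v$, then (ii) gives $\nu_w-\nu_u>\sqrt{\Delta_w}$, which contradicts \eqref{eq:d}. The case (iii) is symmetric.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:abelian}}

Let $X$ be abelian and assume that neither $v$ nor $w$ is of Hilbert type. Then there are no critical classes. By (F3) and Lemma \ref{lemma:persist}, for any given $\sigma\in\Stab(X)$, general stable sheaves $E$ and $F$ of classes $v$ and $w$ are $\sigma$--stable. Since $v^2>0$, there are three cases.

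If $v$ and $w$ span a positive definite plane, Theorem \ref{thm:main} applies.

Suppose that $v$ and $w$ are proportional, or span a plane containing a vector of negative square. By (F1) we may choose $\sigma$ so that $Z(v)$ and $Z(w)$ are linearly dependent over $\RR$. Then $E$ and a suitable shift $F[k]$ are stable of the same phase, and they are not isomorphic, by generality. Hence $\Ext^i(E,F[k])=0$ for $i\neq1$.

Finally, suppose that $v$ and $w$ span a degenerate plane, and let $u\in\Lambda$ be a primitive generator of its radical. Up to sign, $u$ is the class of a simple semihomogeneous sheaf. The moduli space of such sheaves is an abelian surface $Y$, on which $X\times\Pic^0(X)$ acts transitively \cite{Mu1}. The twisted universal family gives an equivalence $\Phi\colon D^b(X)\to D^b(Y,\alpha)$, for some Brauer class $\alpha$, taking $u$ to the class of a point \cite{MYY1}. It identifies $\Stab(X)$ with the corresponding space for $(Y,\alpha)$, because on a twisted abelian surface there is only one component of maximal dimension \cite{HMS}.

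The classes $\Phi(v)$ and $\Phi(w)$ have rank zero and positive square. Near the large volume limit of $(Y,\alpha)$, stable objects of such classes are shifts of pure twisted sheaves of dimension one \cite{MYY1,MYY2}. This applies to $\Phi(E)$ and $\Phi(F)$. The connected group $X\times\Pic^0(X)$ preserves the component containing $F$, and it moves the support of $\Phi(F)$ by arbitrary translations of $Y$. So, for general $E$ and $F$, the two supports have no common component. There are then no non--zero maps between the two sheaves in either direction, and by Serre duality only their $\Ext^1$ can be non--zero. This finishes the proof of Theorem \ref{thm:abelian}.

\section{Final remarks}\label{S:final}

Both the spherical and the isotropic obstructions in Theorem \ref{thm:theta} occur.

\begin{example}\label{ex:sharp}
Let $r\geq2$ and let $X$ be a $K3$ surface with $\Pic(X)=\ZZ[H]$ and $H^2=2r(r-1)$. The primitive classes $v=(r,-H,1-r)$ and $w=(r,H,1-r)$ are orthogonal, with $v^2=w^2=4r(r-1)$. The class $u=v(\mathcal O_X)$ has $\chi(v,u)=\chi(w,u)=1$ and its slope lies between those of $v$ and $w$, so it satisfies (i). Hence $\Ext^*(E,F)\neq0$ for all stable sheaves $E$, $F$ of these classes. Letting $r$ grow, we see that the constant $4$ in Corollary \ref{cor:rho1} is optimal.
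\end{example}

\begin{example}\label{ex:hilb}
If $\rk(v)=1$ in Theorem \ref{thm:theta}, the class of a point always satisfies (ii). Thus the hypothesis on classes of Hilbert type cannot be dropped from Theorem \ref{thm:abelian}.
\end{example}

Condition (i) does not change when $v$ and $w$ are replaced by positive multiples, whereas (ii) and (iii) never hold for non--primitive classes. Hence, if a theta divisor exists for some positive multiples of $v$ and $w$, it exists for $mv$ and $nw$ whenever $m,n\geq2$ and these are classes of stable sheaves. It exists for $v$ and $w$ themselves if neither is of Hilbert type.

When $\chi(v,w)\neq0$, our results do not give a full classification on $K3$ surfaces, nor for classes of Hilbert type on abelian surfaces. In these cases Theorem \ref{thm:main} provides only a sufficient condition. It would be interesting to compute all the groups $\Ext^i(E,F)$ from the filtrations that $E$ and $F$ acquire along the path $\sigma_t$ when \eqref{eq:star} fails.

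\end{document}
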